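\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wha}{\widehat{A}}
\newcommand{\whl}{\widehat{L}}
\newcommand{\wtc}{\widetilde{C}}
\begin{document}
\begin{center}
{\bf\boldmath A short proof of the Lange--Sernesi theorem\\
on curves of genus $g$ in abelian $g$-folds}\\[1cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.} We give a short elementary proof of the correspondence
between curves of genus $g$ in a given class on an abelian variety of dimension
$g$ and maximal isotropic subgroups of Jacobian type. The form of Torelli's
theorem that it requires is proved along the way. For $g\geq 3$ the original
statement needs a correction by a sign, which we determine exactly.}
\vspace{0.8cm}

{\bf 1. Introduction.}

Let $(A,L)$ be a complex polarized abelian variety of dimension $g\geq 2$. Fix a
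positive rational number $r$ for which $r\bigwedge^{g-1}c_1(L)$ is an integral
class, and consider the curves of genus $g$ in this class up to translation.
Lange and Sernesi ([LS], Theorem 2.1) match these {\it translation classes} with
certain maximal isotropic subgroups of a finite symplectic group. This extends
work of G\"ottsche [G] and Debarre [D] on abelian surfaces.

The bijection asserted in [LS] cannot hold literally for $g\geq3$, because the
curves $C$ and $-C$ give the same subgroup and need not be translates. Section 4
contains a counterexample. We prove the theorem for all $(A,L)$ and $r$ with this
one correction, and show that it is needed exactly for the non-hyperelliptic
curves.

The proof in [LS] uses endomorphisms attached to pairs of cycles, a theorem of
Matsusaka, the equality of numerical and homological equivalence, and a lemma on
dual isogenies. The class of the curve is treated separately in the two
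directions. The simplest argument we know of, and the closest to ours, is that of
Bryan, Oberdieck, Pandharipande and Yin for general abelian surfaces and
threefolds ([BOPY], Sections 1, 2 and 7.4), whose count in genus 3 already
includes the factor 2 due to the sign. From them we take the idea of reading a
curve class as a polarization on the dual variety. To obtain the theorem in this
way one must still identify that polarization and, above all, recover the curve
from its subgroup. For the latter the earlier arguments rely, openly or tacitly,
on Torelli's theorem.

Here the polarization is identified by contracting one differential form, which
settles the class of the curve in both directions at once (Lemma 3.1). The curve
is recovered by a short argument about pairs of points (Lemma 3.2), so that
Torelli's theorem need not be quoted. This argument is a simplification of
Martens' proof of that theorem ([Ma], see also [Mi], Section 13). The minimal
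integer $n$ and formula (2) below come from his proof, and Step 1 is a form of
Weil's decomposition of the intersection of two theta divisors [W]. Martens goes
on to compute the divisors cut on the curve by translates of the theta divisor,
and splits them into a fixed and a moving part. We replace all of this by the
set-theoretic Steps 2 and 3, in which no intersection multiplicity occurs.
\bigskip

{\bf 2. Statements of the results.}

Curves are projective, reduced and irreducible, and genus means geometric genus.
For $Z=A$ or a smooth curve we have
${\rm Pic}^0(Z)=H^1(Z,\R)/H^1(Z,\Z)$, compatibly with pullback. We write
$\wha={\rm Pic}^0(A)$ and, for a smooth curve $X$, $J(X)={\rm Pic}^0(X)$. A
polarization is regarded as an invariant 2-form, that is, as an alternating form
on the universal cover. The principal polarization of $J(X)$ is
$\theta_X(\alpha,\beta)=\int_X\alpha\wedge\beta$.

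Let $L$ be of type $(d_1,\ldots,d_g)$, put $\omega=c_1(L)$, and let $X$ be a
smooth curve of genus $g$. Besides the Riemann--Roch and Hurwitz formulas for
curves, the proof uses three basic facts (see [CAV], Chapters 2, 3 and 11).
\begin{itemize}
\item[(a)] $\int_A\omega^g=g!\,d_1\cdots d_g$. The isogeny $\phi_L:A\to\wha$ is
induced by the contraction $v\mapsto\iota_v\omega$, up to a sign convention which
plays no role.
\item[(b)] The map $u\mapsto u^*$ is a bijection from morphisms $X\to A$ modulo
translations of $A$ to homomorphisms $\wha\to J(X)$. This is the universal
property of the Jacobian in dual form.
\item[(c)] Embed $X$ in $J(X)$ by $x\mapsto{\cal O}(x-x_0)$. The effective
divisors of class $\theta_X$, called {\it theta divisors}, are the translates of
the sum $X+\cdots+X$ of $g-1$ copies of $X$ (Riemann).
\end{itemize}

The dual polarization $\whl$ of [BL] is determined by
$\phi_L^*c_1(\whl)=d_1d_g\,\omega$. Put
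$$
\gamma=r\,\omega^{g-1},\qquad m=r(g-1)!\,d_2\cdots d_{g-1},\qquad
E=m\,c_1(\whl),
$$
where $m=r$ if $g=2$. The number $m$ need not be an integer. However, if $\gamma$
is integral, formula (1) below shows that $E$ is integral on $\Lambda=H^1(A,\Z)$.
So $E$ is a polarization on $\wha$, also denoted by $\whl^m$.

For a lattice $\Gamma\subset H^1(A,\R)$ let
$\Gamma^\perp=\{\alpha \mid E(\alpha,\Gamma)\subset\Z\}$. The group
$K(\whl^m)=\ker\phi_{\whl^m}$ is $\Lambda^\perp/\Lambda$, with the alternating
pairing $\exp(-2\pi iE)$. A subgroup $K=\Gamma/\Lambda$ is thus maximal isotropic
exactly when $\Gamma=\Gamma^\perp$, that is, when $E$ is a principal polarization
on $\wha/K=H^1(A,\R)/\Gamma$. It is {\it of Jacobian type} if $(\wha/K,E)$ is
isomorphic to some $(J(X),\theta_X)$. In other words, the maximal isotropic
subgroups of Jacobian type are the kernels of the {\it polarized isogenies}
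$(\wha,E)\to(J(X),\theta_X)$, meaning the isogenies that pull $\theta_X$ back to
$E$.

For a curve $C\subset A$ with normalization $u:\wtc\to A$ define
$$
K_C=\ker\big(u^*:\wha\to J(\wtc)\big).
$$

{\bf Theorem 2.1.} {\it Let $(A,L)$ be any polarized abelian variety of dimension
$g\geq2$, and let $r\in\Q$ be positive with $\gamma\in H^{2g-2}(A,\Z)$. Then
$C\mapsto K_C$ maps the first of the following sets onto the second:
\begin{itemize}
\item[\rm(i)] the translation classes of curves of genus $g$ and class $\gamma$;
\item[\rm(ii)] the maximal isotropic subgroups of Jacobian type of $K(\whl^m)$.
\end{itemize}
The fibre over $K_C$ consists of the translation classes of $C$ and $-C$. These
coincide if and only if $\wtc$ is hyperelliptic.}

Thus (ii) is in canonical bijection with the quotient of (i) by $\pm1$. The map
from (i) itself is bijective exactly when all the curves concerned are
hyperelliptic, as is always the case for $g=2$.

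{\bf Corollary 2.2.} {\it Let $A$ be simple, and let $\nu$ be the number of all
maximal isotropic subgroups of $K(\whl^m)$. If $g=2$, the set {\rm(i)} has $\nu$
elements. If $g=3$, it has $2\nu-h$ elements, where $h$ counts the subgroups
whose quotient is a hyperelliptic Jacobian.}

{\it Proof.} The quotients $\wha/K$ are simple, hence Jacobians in these
dimensions ([CAV], Corollary 11.8.2). Now count the fibres in Theorem 2.1.
\hfill$\square$
\bigskip

{\bf 3. Proof of the theorem.}

{\bf Lemma 3.1.} {\it For all $\alpha,\beta\in H^1(A,\R)$ we have
$$
E(\alpha,\beta)=\int_A\alpha\wedge\beta\wedge\gamma. \eqno(1)
$$
Consequently a morphism $u:X\to A$ from a smooth curve of genus $g$ satisfies
$u_*[X]=\gamma$ if and only if $u^*:(\wha,E)\to(J(X),\theta_X)$ is a polarized
isogeny.}

{\it Proof.} Write $\alpha=\iota_v\omega$ and $\beta=\iota_w\omega$. The form
$\alpha\wedge\omega^g$ has degree $2g+1$, so it vanishes. Contracting it with $w$
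gives
$$
\omega(v,w)\,\omega^g=g\,\alpha\wedge\beta\wedge\omega^{g-1}.
$$
By (a) the right hand side of (1) therefore equals
$r(g-1)!\,d_1\cdots d_g\,\omega(v,w)=m\,d_1d_g\,\omega(v,w)$. This is
$E(\alpha,\beta)$ by the definition of $\whl$.

The products $\alpha\wedge\beta$ span $H^2(A,\R)$, and $H^*(A,\Z)$ has no
torsion. So by (1) and Poincar\'e duality, $u_*[X]=\gamma$ means that
$\int_Xu^*\alpha\wedge u^*\beta=E(\alpha,\beta)$ for all $\alpha,\beta$, that is,
that $u^*$ pulls $\theta_X$ back to $E$. Such a homomorphism is an isogeny, since
$E$ is nondegenerate and both tori have dimension $g$. \hfill$\square$

Formula (1) itself is known. It is the cohomological form of a case of
Beauville's formula for the Fourier transforms of the powers of a polarization
[B]. The next lemma is Torelli's theorem in its precise form.

{\bf Lemma 3.2.} {\it Let $X$ and $Y$ be smooth curves of genus $g\geq2$. Every
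isomorphism $\psi:(J(X),\theta_X)\to(J(Y),\theta_Y)$ equals $\pm\sigma_*$ for
some isomorphism $\sigma:X\to Y$.}

{\it Proof.} Identify the two Jacobians by $\psi$, and embed both curves in this
abelian variety using base points $x_0$ and $y_0$. Let $W_k$ be the sum of $k$
copies of $X$, with $W_0=\{0\}$. It is closed and irreducible. Let $n$ be the
least integer such that a translate of $W_n$ contains $Y$ or $-Y$. By (c), $Y$
lies in a theta divisor, and this is a translate of $W_{g-1}$. Hence
$1\leq n\leq g-1$. Replacing $\psi$ by $-\psi$ if necessary, we may assume that
$Y\subset W_n+a$ for some point $a$.

{\it Step 1. A theta divisor through two distinct points $y_1,y_2$ of $Y$
contains $Y$ or the reflected curve $Y'=y_1+y_2-Y$.}

By (c) applied to $Y$, the theta divisor has the form
$\{z \mid h^0(Y,\,z+y_0+D)>0\}$ for a divisor $D$ of degree $g-2$ on $Y$. For
$y\in Y$, it contains $y$ if and only if $h^0(D+y)>0$, and it contains
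$y_1+y_2-y$ if and only if $h^0(D+y_1+y_2-y)>0$. If $h^0(D)>0$, it contains $Y$.
Otherwise $H^0(D+y_1)$ and $H^0(D+y_2)$ are nonzero subspaces of $H^0(D+y_1+y_2)$
with intersection $H^0(D)=0$. Then $h^0(D+y_1+y_2)\geq2$, and the theta divisor
contains $Y'$.

{\it Step 2. A translate of $W_{n-1}$ contains at most one point of $Y$.}

We have
$$
W_{n-1}=\bigcap_{e\in W_{g-n}}(W_{g-1}-e). \eqno(2)
$$
The inclusion $\subset$ is clear. For the other, let $F$ be a divisor on $X$ of
degree at most $g-2$ with $h^0(F)=0$. By Riemann--Roch the system $|K_X-F|$ is
nonempty, and $h^0(F+x)=0$ for any $x$ outside its base locus. If
$z\notin W_{n-1}$, start from $F=z+(n-1)x_0$ and add $g-n$ points in this way.
Their sum $e\in W_{g-n}$ satisfies $z+e\notin W_{g-1}$, which proves (2).

Suppose $W_{n-1}+b$ contains two points $y_1\neq y_2$ of $Y$. By Step 1, for
every $e\in W_{g-n}$ the theta divisor $W_{g-1}-e+b$ contains $Y$ or $Y'$. Both
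conditions are closed in $e$ and $W_{g-n}$ is irreducible, so one of them holds
for all $e$. By (2), $W_{n-1}+b$ contains $Y$ or $Y'$. This contradicts the
minimality of $n$.

{\it Step 3. Construction of $\sigma$.}

Consider the closed set
$$
\Sigma=\{(x,y)\in X\times Y \mid y\in W_{n-1}+x+a\}.
$$
It maps onto $Y$ since $Y\subset W_n+a$, and injectively to $X$ by Step 2. So it
contains a curve. This curve already covers $X$ and is therefore all of $\Sigma$.
A bijective morphism from a complex curve to a smooth one is an isomorphism, so
$\Sigma$ is the graph of a surjective morphism $\sigma:X\to Y$. Both curves have
genus $g\geq2$, hence $\sigma$ is an isomorphism by Hurwitz' formula.

Given $x\in X$, write $\sigma(x)=x_1+\cdots+x_n+a$ with $x_i\in X$. Each pair
$(x_i,\sigma(x))$ lies in $\Sigma$, so $\sigma(x_i)=\sigma(x)$ and $x_i=x$. Thus
$\sigma(x)=nx+a$ for all $x$, which gives $\sigma_*=n\psi$. Since $\sigma_*$ is
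injective, $n=1$. \hfill$\square$
\medskip

{\bf Proof of Theorem 2.1.} If $C$ has genus $g$ and class $\gamma$, then $K_C$
belongs to (ii) by Lemma 3.1. Translating $C$ does not change $u^*$, and
replacing $C$ by $-C$ changes only its sign. All these curves therefore have
class $\gamma$ and give the same subgroup.

Conversely, let $K$ be the kernel of a polarized isogeny $\wha\to J(X)$. By (b)
this isogeny is $u^*$ for some $u:X\to A$, and $u_*[X]=\gamma$ by Lemma 3.1. Put
$C=u(X)$. The isogeny $u^*$ factors through $J(\wtc)$, so $\wtc$ has genus at
least $g$. By Hurwitz' formula $X\to\wtc$ is an isomorphism. Hence $C$ has genus
$g$ and class $\gamma$, and $K_C=K$.

Next let $u:X\to A$ and $u':Y\to A$ be the normalizations of two such curves with
$K_C=K_{C'}$. The polarized isogenies $u^*$ and $(u')^*$ have the same kernel, so
$(u')^*=\psi\circ u^*$ for an isomorphism $\psi$ of polarized Jacobians. Lemma
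3.2 gives $\psi=\pm\sigma_*$, whence $(u'\circ\sigma)^*=(\pm u)^*$. By (b), $C'$
is a translate of $\pm C$.

Finally, if $X$ has a hyperelliptic involution $\tau$, then $u+u\circ\tau$
factors through $\mathbb{P}^1$. It is therefore a constant $a$, and $C=a-C$.
Conversely, if $C=a-C$, the map $z\mapsto a-z$ lifts to an involution $\tau$ of
$X$. This acts as $-1$ on $H^1(X,\R)=u^*H^1(A,\R)$. So $X/\tau$ has genus 0, and
$X$ is hyperelliptic. \hfill$\square$
\bigskip

{\bf 4. Curves in a minimal cohomology class.}

Take $(A,\omega)=(J(X),\theta_X)$ and $r=1/(g-1)!$. Then $m=1$ and $K(\whl)=0$,
so the set (ii) has exactly one element. By Poincar\'e's formula $X$ and $-X$
both have class $\gamma$. They are translates only if $X$ is hyperelliptic. For
every non-hyperelliptic $X$ the set (i) thus has two elements, and there is no
bijection between (i) and (ii). The correction is therefore necessary in every
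dimension $g\geq3$. In this example the theorem also says that $(J(X),\theta_X)$
determines $X$, so every proof of it has to quote or prove Torelli's theorem.

For a simple threefold of type $(1,d_2,d_3)$ the minimal class corresponds to
$r=1/(2d_2)$. Again $m=1$, and $\whl$ has type $(1,d_3/d_2,d_3)$. In the notation
of [LS], with $h$ as in Corollary 2.2, formula (4) of that paper becomes
$$
N_{min}(1,d_2,d_3)=2\,\nu(d_3/d_2,\,d_3)-h .
$$

\vspace{0.6cm}
\begin{center}
{\bf References}
\end{center}
\begin{itemize}
\item[{[B]}] A. Beauville: Quelques remarques sur la transformation de Fourier
dans l'anneau de Chow d'une vari\'et\'e ab\'elienne, Lecture Notes in Math. 1016,
Springer (1983), 238--260.
\item[{[BL]}] Ch. Birkenhake, H. Lange: The dual polarization of an abelian
variety, Arch. Math. 73 (1999), 380--389.
\item[{[BOPY]}] J. Bryan, G. Oberdieck, R. Pandharipande, Q. Yin: Curve counting
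on abelian surfaces and threefolds, Algebr. Geom. 5 (2018), 398--463,
arXiv:1506.00841.
\item[{[CAV]}] H. Lange, Ch. Birkenhake: Complex Abelian Varieties, Grundlehren
302, Springer (1992).
\item[{[D]}] O. Debarre: On the Euler characteristic of generalized Kummer
varieties, Amer. J. Math. 121 (1999), 577--586.
\item[{[G]}] L. G\"ottsche: A conjectural generating function for numbers of
curves on surfaces, Comm. Math. Phys. 196 (1998), 523--533.
\item[{[LS]}] H. Lange, E. Sernesi: Curves of genus $g$ on an abelian variety of
dimension $g$, arXiv:math/0206247 (2002).
\item[{[Ma]}] H. H. Martens: A new proof of Torelli's theorem, Ann. of Math. 78
(1963), 107--111.
\item[{[Mi]}] J. S. Milne: Jacobian varieties, in: Arithmetic Geometry (Storrs,
1984), Springer (1986), 167--212.
\item[{[W]}] A. Weil: Zum Beweis des Torellischen Satzes, Nachr. Akad. Wiss.
G\"ottingen, Math.-Phys. Kl. IIa (1957), 33--53.
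\end{itemize}
\end{document}
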